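\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On Half-Duplex Scheduling in Relay Networks\\ without Submodular Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The half-duplex schedule that maximizes the cut-set bound of a Gaussian relay
network (with i.i.d.\ inputs) solves a linear program with exponentially many
variables and constraints. Etkin, Parvaresh, Shomorony and Avestimehr showed
that, given a suitable cover of the node set $V$ by groups of at most $w$ nodes,
this program can be solved in time polynomial in $|V|2^w$. Their proof runs
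submodular function minimization inside an oracle-based convex optimization
method. We give a simpler proof under the same hypotheses. The cut value is
symmetric in the cut and the set of transmitting nodes, and the hypothesis that
eliminates the exponentially many variables also eliminates the exponentially
many constraints. Inclusion--exclusion and linear programming duality then give
one explicit linear program with $O(|V|^2 2^w)$ variables and constraints.
\end{abstract}

\section{Introduction}

A half-duplex relay must divide its time between listening and transmitting, and
the rate that a network of such relays supports depends on how their choices are
coordinated. The usual way of judging a schedule is the cut-set bound with
independent Gaussian inputs, whose maximum over all schedules is within a
constant gap of the capacity \cite{ADT11}. This maximum is the value of a linear
program. However, the program has a variable for every set of transmitting nodes
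and a constraint for every cut, so it is exponentially large in both dimensions.

Etkin, Parvaresh, Shomorony and Avestimehr \cite{EPSA} overcame both obstacles
for networks whose nodes can be covered by small groups such that
\begin{itemize}
\item the links crossing any cut form connected components that each fit inside
a group,
\item distributions on the groups that agree on overlaps always extend to the
whole network.
\end{itemize}
These properties allow the schedule to be replaced by its marginals on the
groups, which leaves few variables. The constraints are handled in \cite{EPSA}
by different means. The cut value is a submodular function of the cut
\cite{PE11}, so a violated constraint can be found by submodular function
minimization. This serves as a separation oracle for a general convex programming
theorem \cite[Theorem 5.3.1]{BN}, whose computability, growth and boundedness
conditions are then verified. The verification can be shortened by quoting the
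equivalence of separation and optimization \cite{GLS}, but the argument still
rests on three results: submodularity of the cut value, polynomial-time
submodular minimization, and optimization through an oracle.

Later work has concentrated on schedules with few states and on special networks.
Cardone, Tuninetti and Knopp \cite{CTK} used submodularity to show that an
optimal schedule needs at most one more state than there are relays, and proposed
an algorithm that alternates submodular minimization with a linear program over
all states. For line networks, the approximate capacity has a closed form and a
schedule can be computed directly \cite{line}. For the beamforming (1-2-1) model,
a polynomial-time algorithm is obtained in \cite{onetwoone}, again through a
separation oracle. We are not aware of a proof of the general theorem of
\cite{EPSA} that avoids submodular minimization.

Our main result is such a proof. A cut and a choice of transmitters are both
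subsets of the nodes, and the cut value is a symmetric function of the two. It is
therefore natural to treat cuts in the way that \cite{EPSA} treats schedules: we
let the cut be random and keep only its marginals on the groups. An
inclusion--exclusion identity shows that the expected cut value is bilinear in
the two families of marginals. The minimum cut is then the value of a small
linear program, and the dual of that program replaces all the cut constraints.
The only results we quote are the duality theorem and the polynomial-time
solvability of explicitly given linear programs.

The individual tools are known. The reduction of schedules to marginals is that
of \cite{EPSA}, and we reprove it in a few lines. Inclusion--exclusion is used to
localize a function as in Grimmett's proof of the Hammersley--Clifford theorem
\cite{Grimmett}. Optimizing over consistent marginals is standard for graphical
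models \cite{WJ}, and was applied to zero-sum games with local payoffs in
\cite{robust}. Dualizing an inner linear program to obtain a compact formulation
is the technique of Martin \cite{Martin}; for bilinear games see
\cite{duel,GGJ}. Our contribution is to show that the hypotheses of \cite{EPSA}
already make half-duplex scheduling a game of this kind.

Section~\ref{settingsec} describes the model, and Section~\ref{examplesec}
illustrates the idea on a network with two relays. The theorem is stated in
Section~\ref{statesec} and proved in Sections~\ref{equivsec} and~\ref{timesec}.
Section~\ref{appsec} treats layered networks and other channel models, and
Section~\ref{concsec} concludes.

\section{Problem setting}\label{settingsec}

We consider a directed graph $G=(V,E)$ with source $S$, destination $D$ and real
channel gains $h_{u,v}$, where $h_{u,v}=0$ if $(u,v)\notin E$. A \emph{mode
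configuration} is specified by the set $T\subseteq V$ of nodes that transmit.
Each node $v\notin T$ receives $Y_v=\sum_{u\in T}h_{u,v}X_u+Z_v$, where all inputs
$X_u$ and noises $Z_v$ are independent $\mathcal N(0,1)$ variables. A
\emph{schedule} is a probability distribution $\pi$ on the mode configurations,
and a \emph{cut} is a set $\Omega\subseteq V$ with $S\in\Omega$ and
$D\notin\Omega$.

For disjoint sets $A$ of transmitters and $B$ of receivers, let $H_{A,B}$ be the
matrix with entry $h_{u,v}$ in row $v\in B$ and column $u\in A$. The mutual
information $I(X_A;Y_B\mid X_{A^c})$ equals
\begin{equation}\label{eq:c}
c(A,B)=\tfrac12\log_2\det\bigl(I+H_{A,B}H_{A,B}^\top\bigr),
\end{equation}
which is zero if $A$ or $B$ is empty. The value of the cut $\Omega$ in the mode
configuration $T$ is
\[
g(\Omega,T)=c(\Omega\cap T,\ \Omega^c\cap T^c).
\]
We keep the problem numbers of \cite{EPSA}. The scheduling problem is the
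following, for given constants $\mu_1$, $\mu_2$ and $C_{min}$.

\medskip
\noindent{\bf Problem 2:} Minimize $\mu_1R+\mu_2T_{tot}$ over $R$, $T_{tot}$ and
schedules $\pi$, subject to
\begin{align*}
&R\le \sum_{T\subseteq V}\pi(T)\,g(\Omega,T)\quad\text{for every cut }\Omega,\\
&\sum_{T\subseteq V}\pi(T)\,|T|\le T_{tot},\qquad C_{min}\le R .
\end{align*}

Here $R$ is a rate and $T_{tot}$ bounds the total duty cycle. Problem~1 of
\cite{EPSA}, the maximization of the cut-set bound, is the case $\mu_1=-1$,
$\mu_2=C_{min}=0$. The cut constraints are printed in \cite{EPSA} with strict
inequalities, but the complexity analysis there uses the closed form above. The
theorem below holds with either reading.

\section{A simple example}\label{examplesec}

Take $V=\{S,1,2,D\}$, with unit gains on the edges $(S,1)$, $(S,2)$, $(1,2)$ and
$(2,D)$. For each of the four cuts, every connected set of crossing links lies
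inside $V_1=\{S,1,2\}$ or inside $V_2=\{2,D\}$. One could compute the cut value by
first finding these connected sets, but they change from cut to cut. We would
rather have one formula that serves all cuts.

Let $z_{A,B}$ be $1$ if $A\subseteq\Omega\cap T$ and
$B\subseteq\Omega^c\cap T^c$, and $0$ otherwise. A single active link across the
cut contributes $\frac12$. Two active links that share an endpoint contribute
$\frac12\log_2 3$, which is $\beta=1-\frac12\log_2 3$ less than the sum of their
separate contributions. Hence
\[
g(\Omega,T)=\tfrac12\bigl(z_{S,1}+z_{S,2}+z_{1,2}+z_{2,D}\bigr)
-\beta\bigl(z_{S,\{1,2\}}+z_{\{S,1\},2}\bigr).
\]
The links $(S,1)$ and $(2,D)$ can also be active together, but they do not
interact and need no correction. Every term thus involves a single group.

Moreover, each $z_{A,B}$ is the indicator that $\Omega$ contains $A$ and avoids
$B$, times the same indicator for $T$. If $\Omega$ and $T$ are random and
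independent, the expected cut value is therefore bilinear in the marginals of
$\Omega$ and of $T$ on $V_1$ and $V_2$. We show next that this is true in general
and that it implies the theorem.

\section{Finding Half-Duplex Schedules with an Explicit Linear Program}

\subsection{Node Groupings and the Main Theorem}\label{statesec}

A \emph{node grouping} is a list of sets $V_1,\dots,V_k$ with union $V$. As in
\cite{EPSA}, we assume $k\le|V|$. We write
\[
w=\max_j|V_j|,\qquad N=|V|\,2^w .
\]
The \emph{marginal} on $W$ of a random set $U$ is the distribution of $U\cap W$.
Let $\cL$ be the set of families $x=(x_1,\dots,x_k)$ in which $x_j$ is a
distribution on the subsets of $V_j$, and any two members $x_i,x_j$ have the same
marginal on $V_i\cap V_j$. We regard $x$ as a vector with
$\sum_j2^{|V_j|}\le N$ coordinates. Then $\cL$ is a polytope, defined by
nonnegativity and $O(k^22^w)$ linear equations.

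The \emph{components of a cut} $\Omega$ are the node sets of the connected
components, ignoring directions, of the graph on $V$ formed by the edges from
$\Omega$ to $\Omega^c$. The two hypotheses of \cite{EPSA} are as follows.
\begin{enumerate}[P1.]
\item Every component of every cut is contained in some $V_j$.
\item Every $x\in\cL$ is the family of marginals on $V_1,\dots,V_k$ of some
random subset of $V$.
\end{enumerate}
For a component $K$, let $r(K)$ be the index of a group containing it, and for a
node $v$, let $s(v)$ be the index of a group containing $v$. For $q\in\cL$ define
\[
F(\Omega,q)=\sum_{K}\ \sum_{T\subseteq V_{r(K)}}q_{r(K)}(T)\,
c(K\cap\Omega\cap T,\ K\cap\Omega^c\cap T^c),\qquad
d(q)=\sum_{v\in V}\ \sum_{T\subseteq V_{s(v)}:\,v\in T}q_{s(v)}(T),
\]
where $K$ runs over the components of $\Omega$.

\medskip
\noindent{\bf Problem 3:} Minimize $\mu_1R+\mu_2T_{tot}$ over $R$, $T_{tot}$ and
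$q\in\cL$, subject to
\begin{align}
&R\le F(\Omega,q)\quad\text{for every cut }\Omega,\label{eq:cuts}\\
&d(q)\le T_{tot},\qquad C_{min}\le R.\label{eq:side}
\end{align}

\begin{thm}[{\cite[Theorem 1]{EPSA}}]\label{mainthm}
Let $V_1,\dots,V_k$ be a node grouping of a Gaussian relay network that satisfies
P1 and P2.
\begin{enumerate}[(a)]
\item Problems 2 and 3 have the same optimal value. The optimal solutions of
Problem 3 are exactly those of Problem 2, with the schedule replaced by its
marginals.
\item Problem 3 has at most $N+2$ variables and can be solved in time polynomial
in $N$.
\end{enumerate}
\end{thm}

Since the coefficients are logarithms, ``solved'' means solved to a prescribed
accuracy $\ep\in(0,1)$, as it does in \cite{EPSA,BN}. Precisely, the algorithm
either reports correctly that the problem is infeasible, or returns a point that
satisfies \eqref{eq:cuts} to within $\ep$, satisfies all other constraints
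exactly, and has objective value at most the optimum. Its running time is
polynomial in $N$, $\log(1/\ep)$ and the bit length of the data. We take the data
to be rational and return to real data in Remark~\ref{realrmk}. We also take
$\mu_2\ge0$, since otherwise every feasible instance is unbounded and only
feasibility, the case $\mu_1=\mu_2=0$, is at issue.

\subsection{Proof of the Equivalence of Problems 2 and 3}\label{equivsec}

Let $\Omega$ be a cut, $A\subseteq\Omega$ and $B\subseteq\Omega^c$. No edge from
$A$ to $B$ joins two different components of $\Omega$. The matrix
$I+H_{A,B}H_{A,B}^\top$ is thus block diagonal, with the blocks given by the
components $K$, and
\begin{equation}\label{eq:split}
c(A,B)=\sum_K c(A\cap K,\ B\cap K).
\end{equation}
Now let $T$ be a random set with distribution $\pi$ and marginals $q$. Apply
\eqref{eq:split} to $A=\Omega\cap T$ and $B=\Omega^c\cap T^c$. The term for $K$
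depends only on $T\cap V_{r(K)}$, so taking expectations gives
\begin{equation}\label{eq:F}
\E\,g(\Omega,T)=F(\Omega,q).
\end{equation}
Also $\E|T|=d(q)$. Hence $(R,T_{tot},\pi)$ is feasible for Problem~2 if and only
if $(R,T_{tot},q)$ is feasible for Problem~3, and the objective values agree. By
P2, every $q\in\cL$ arises from some $\pi$. This proves part (a).

\subsection{Time Complexity of Solving Problem 3}\label{timesec}

The variables of Problem~3 are $R$, $T_{tot}$ and the at most $N$ coordinates of
$q$. It remains to replace the constraints \eqref{eq:cuts} by a small system.

Let $\cI$ be the set of pairs $(A,B)$ of disjoint node sets whose union is
contained in some group. For any disjoint $A$ and $B$, let $\chi_{A,B}(U)$ be $1$
if $U$ contains $A$ and avoids $B$, and $0$ otherwise, and put
\begin{equation}\label{eq:a}
a(A,B)=\sum_{A'\subseteq A,\ B'\subseteq B}
(-1)^{|A\setminus A'|+|B\setminus B'|}\,c(A',B').
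\end{equation}

\begin{lem}\label{lem:local}
For every cut $\Omega$ and every $T\subseteq V$,
\[
g(\Omega,T)=\sum_{(A,B)\in\cI}a(A,B)\,\chi_{A,B}(\Omega)\,\chi_{A,B}(T).
\]
\end{lem}

\begin{proof}
By inclusion--exclusion, $g(\Omega,T)$ is the sum of $a(A,B)$ over all
$A\subseteq\Omega\cap T$ and $B\subseteq\Omega^c\cap T^c$. These are exactly the
pairs with $\chi_{A,B}(\Omega)\chi_{A,B}(T)=1$. We must show that $a(A,B)=0$ for
any such pair outside $\cI$. Substituting \eqref{eq:split} into \eqref{eq:a},
\[
a(A,B)=\sum_K\ \sum_{A'\subseteq A,\ B'\subseteq B}
(-1)^{|A\setminus A'|+|B\setminus B'|}\,c(A'\cap K,\ B'\cap K).
\]
By P1, each $K$ lies in a group. Since $A\cup B$ does not, some node
$v\in A\cup B$ lies outside $K$. Switching the membership of $v$ in $A'$ (if
$v\in A$) or in $B'$ (if $v\in B$) reverses the sign of a term and changes
nothing else. The inner sum therefore vanishes.
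\end{proof}

For $(A,B)\in\cI$, take the first group $V_j$ containing $A\cup B$ and define the
linear form
\[
x[A,B]=\sum_{U\subseteq V_j}x_j(U)\,\chi_{A,B}(U).
\]
If $x$ is the family of marginals of a random set $U$, then
$x[A,B]=\E\,\chi_{A,B}(U)$. Let $M$ be the matrix of the bilinear form
\begin{equation}\label{eq:M}
p^\top Mq=\sum_{(A,B)\in\cI}a(A,B)\,p[A,B]\,q[A,B],
\end{equation}
and let
\[
\cP=\bigl\{p\in\cL:\ p[\{S\},\emptyset]=p[\emptyset,\{D\}]=1\bigr\}.
\]
We now use P2 a second time, for cuts instead of schedules.

\begin{lem}\label{lem:mincut}
For every $q\in\cL$, we have
$\displaystyle\min_{\Omega}F(\Omega,q)=\min_{p\in\cP}p^\top Mq$.
\end{lem}

\begin{proof}
By P2, $q$ is the family of marginals of a random set $T$. By \eqref{eq:F} and
Lemma~\ref{lem:local},
\[
F(\Omega,q)=\sum_{(A,B)\in\cI}a(A,B)\,\chi_{A,B}(\Omega)\,q[A,B].
\]
Thus $\E\,F(\Omega,q)=p^\top Mq$ for a random cut $\Omega$ with marginals $p$. The
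two equations defining $\cP$ say that $S$ is present and $D$ is absent with
probability one, so by P2 the marginals of random cuts form exactly the set
$\cP$. Finally, the minimum of $\E\,F(\Omega,q)$ over random cuts equals the
minimum of $F(\Omega,q)$ over cuts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(b)]
Write the definition of $\cP$ as $\cP=\{p\ge0:Qp=b\}$, where $Q$ and $b$ have
$O(k^22^w)$ rows and entries in $\{0,\pm1\}$. Since $\cP$ is nonempty and bounded,
the duality theorem of linear programming \cite{Schrijver} gives
\begin{equation}\label{eq:dual}
\min_{p\in\cP}p^\top Mq=\max\{b^\top y:\ Q^\top y\le Mq\}.
\end{equation}
By Lemma~\ref{lem:mincut}, the feasible points of Problem~3 are therefore exactly
those of the following linear program, with $y$ discarded.

\medskip
\noindent{\bf Problem 4:} Minimize $\mu_1R+\mu_2T_{tot}$ over $R$, $T_{tot}$,
$q\in\cL$ and $y$, subject to \eqref{eq:side} and
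\[
Q^\top y\le Mq,\qquad R\le b^\top y .
\]

Problem~4 has $O(|V|^22^w)$ variables and constraints. To write it down we need
the $|\cI|\le k3^w\le N^2$ numbers $a(A,B)$, each a signed sum of at most $2^w$
terms \eqref{eq:c} with determinants of order at most $w$. In polynomial time we
can thus compute rational numbers $\tilde a(A,B)$ with
$0\le\tilde a(A,B)-a(A,B)\le\ep/|\cI|$, and the corresponding matrix $\tilde M$.
Because $p[A,B]$ and $q[A,B]$ are probabilities, \eqref{eq:M} gives
\[
p^\top Mq\le p^\top\tilde Mq\le p^\top Mq+\ep
\qquad\text{for all }p\in\cP,\ q\in\cL .
\]
Equation \eqref{eq:dual} holds for $\tilde M$ as well. Hence Problem~4 with
$\tilde M$ in place of $M$ admits every feasible point of Problem~3, and every
point it admits satisfies \eqref{eq:cuts} to within $\ep$. Its objective is
bounded below, since $R$ is bounded and $\mu_2T_{tot}\ge0$. A linear program with
rational data can be solved exactly, or found infeasible, in time polynomial in
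its bit length \cite{Karmarkar,Schrijver}. Doing so for this program gives the
required output.
\end{proof}

\begin{rmk}\label{realrmk}
Real data, available to any requested precision, need only more rounding. The
partial derivatives of \eqref{eq:c} in the gains are entries of
$(I+HH^\top)^{-1}H/\ln2$, where $H=H_{A,B}$, and so are less than $1$ in absolute
value. The $\tilde a(A,B)$ can therefore be computed from approximate gains. We
round $\mu_1$ and $\mu_2$ up, and $C_{min}$ down, by at most $\delta\le\ep$. Every
feasible point has $|R|\le\rho=|C_{min}|+\sum_{\cI}|a(A,B)|+1$, and we may always
take $T_{tot}=d(q)\in[0,|V|]$. With $\delta=\ep/(2\rho+2|V|)$, the output
satisfies all constraints to within $\ep$ and has objective value at most the
optimum plus $\ep$.
\end{rmk}

\section{Applications of the Proof}\label{appsec}

\subsection{Layered Networks}

Suppose that $V$ is divided into layers $\cV_1=\{S\},\cV_2,\dots,\cV_L=\{D\}$,
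with every edge going from one layer to the next. The groups
$V_\ell=\cV_\ell\cup\cV_{\ell+1}$ satisfy P1 and P2 \cite{EPSA}. Indeed, a
component of a cut lies in two consecutive layers, and consistent marginals can be
joined into a Markov chain along the layers. Problem~4 then has polynomial size
whenever each layer has $O(\log|V|)$ nodes.

In this case the dual variables can be taken to be shortest-path distances. For
$U\subseteq\cV_\ell$ and $U'\subseteq\cV_{\ell+1}$, let
\[
f_\ell(U,U')=\sum_{T\subseteq V_\ell}q_\ell(T)\,
c\bigl(U\cap T,\ \cV_{\ell+1}\setminus(U'\cup T)\bigr),
\]
which is linear in $q$. Grouping the components by layers gives
$F(\Omega,q)=\sum_\ell f_\ell(\Omega\cap\cV_\ell,\Omega\cap\cV_{\ell+1})$. A cut is
thus a path of length $F(\Omega,q)$ from $\{S\}$ to $\emptyset$ in a trellis whose
states at stage $\ell$ are the subsets of $\cV_\ell$. The constraints
\eqref{eq:cuts} hold if and only if there are numbers $y_\ell(U)$ with
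\[
y_1(\{S\})=0,\qquad y_{\ell+1}(U')\le y_\ell(U)+f_\ell(U,U'),\qquad
R\le y_L(\emptyset),
\]
where the first stage has only the state $\{S\}$. For one direction, add the
inequalities along a cut. For the other, let $y_\ell(U)$ be the distance from
$\{S\}$ to $U$.

\subsection{Different Network Models}

The extension to other models in \cite{EPSA} requires the cut value to be
submodular. Our proof for rational $\mu_1$, $\mu_2$ and $C_{min}$ uses the channel
model only through \eqref{eq:split} and the evaluation of $c$ inside a group. It
therefore shows the following.

\begin{cor}
Theorem~\ref{mainthm} holds for any real function $c$ on pairs of disjoint node
sets that satisfies \eqref{eq:split} and can be evaluated on $\cI$ to $t$ binary
places in time polynomial in $N$, $t$ and the length of the data. If $c$ is
integer valued, no rounding is needed and Problem~3 is solved exactly.
\end{cor}

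This covers complex Gaussian networks. It also covers the linear deterministic
networks of \cite{ADT11}, where $c(A,B)$ is the rank of the transfer matrix from
$A$ to $B$ and \eqref{eq:split} holds because rank is additive over diagonal
blocks.

\section{Conclusions}\label{concsec}

The node grouping theorem of \cite{EPSA} follows from inclusion--exclusion and
linear programming duality once the extension property P2 is applied to cuts as
well as to schedules. The outcome is a single linear program that can be given to
a standard solver. We have not compared its running time in practice with that of
the submodular method. That method also keeps the advantage that, for a fixed
schedule with few states, it finds a minimum cut without any node grouping.

\end{document}
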